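\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Volumes of balls near a hyperbolic metric]{Guth's conjecture on volumes of balls near a hyperbolic metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2011, Guth proved that if a metric on a closed hyperbolic manifold has much smaller volume than the hyperbolic metric, then its universal cover contains a unit ball of larger than hyperbolic volume. He conjectured that any loss of volume suffices and that the conclusion holds at every radius. We prove this conjecture in a neighborhood of the hyperbolic metric, in every dimension $n\geq3$. The neighborhood does not depend on the radius, and the result comes with a stability estimate.
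\end{abstract}
\maketitle

\section{Introduction}

The volume of a small ball measures scalar curvature, and the volume of a large ball in the universal cover measures entropy. This paper concerns all the radii in between.

Let $(M^n,g_0)$ be a closed hyperbolic manifold, of curvature $-1$. Given a metric $g$ on $M$, let $V_g(x,R)$ be the volume of the ball of radius $R$ about a lift of $x$ in the universal cover of $(M,g)$. Let $v(R)$ be the volume of a ball of radius $R$ in $\HH^n$. Guth \cite{Gu10,Gu11} conjectured that
\begin{equation}\label{eq:conj}
\Vol(g)<\Vol(g_0)\quad\Longrightarrow\quad \max_{x\in M}V_g(x,R)>v(R)\ \text{ for every }R>0 .
\end{equation}
This is also called the \emph{generalized}, or \emph{macroscopic}, \emph{Schoen conjecture}. As $R\to0$ it implies Schoen's conjecture \cite{Sch} that $\mathrm{Scal}_g\geq-n(n-1)$ forces $\Vol(g)\geq\Vol(g_0)$. As $R\to\infty$ it implies the entropy inequality of Besson, Courtois and Gallot \cite{BCG95}. We prove \eqref{eq:conj}, with its equality case, near $g_0$.

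\begin{theorem}\label{thm:main}
Let $(M^n,g_0)$ be a closed hyperbolic manifold with $n\geq3$. There are $N=N(n)\in\mathbb N$ and $\delta>0$ with the following property. If $\|g-g_0\|_{C^N}<\delta$, $\Vol(g)\leq\Vol(g_0)$ and $g$ is not isometric to $g_0$, then
\[
\max_{x\in M}V_g(x,R)>v(R)\qquad\text{for every }R>0 .
\]
\end{theorem}

\begin{remark}
One $\delta$ serves for all radii. We make no claim about metrics far from $g_0$; for these, \eqref{eq:conj} remains open as far as we know.
\end{remark}

\subsection{Related results}
Sharp results were known at the two ends of the range of radii. At the small end, Schoen's conjecture was proved near $g_0$ by Besson, Courtois and Gallot \cite{BCG91}, and in dimension $3$ it follows from Perelman's work; see \cite{AST}. At the large end, the entropy inequality was proved by Katok \cite{Kat} for surfaces, with a non-sharp constant by Gromov \cite{Gro}, and in general in \cite{BCG95}. The Hessian of the entropy at $g_0$ was computed by Pollicott \cite{Pol} and Flaminio \cite{Fla}. Wang and Zhu \cite{WZ} recently compared entropy and scalar curvature near $g_0$.

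These results give the conclusion of \eqref{eq:conj} for $R$ below, or above, a threshold which depends on $g$. They give no information at a radius fixed in advance.

At a fixed radius, Guth \cite{Gu11} obtained the conclusion of \eqref{eq:conj} for $R=1$ when $\Vol(g)<\delta_n\Vol(g_0)$, with $\delta_n$ a small dimensional constant. Versions for other radii and for manifolds of non-zero simplicial volume are due to Karam \cite{Kar}, Balacheff and Karam \cite{BK}, Braun and Sauer \cite{BS} and Alpert \cite{Al}, among others. All of them lose a constant factor, so they do not apply to metrics whose volume is close to $\Vol(g_0)$. To our knowledge, \eqref{eq:conj} was not known in a neighborhood of $g_0$ for any single value of $R$.

\subsection{Stability estimate}
We deduce Theorem \ref{thm:main} from a quantitative statement.

\begin{theorem}\label{thm:stab}
Let $(M^n,g_0)$ be a closed hyperbolic manifold with $n\geq3$. There are $N=N(n)$ and $\delta,c>0$ with the following property. If $\|g-g_0\|_{C^N}<\delta$ and $\Vol(g)=\Vol(g_0)$, then there is a diffeomorphism $\psi$ of $M$ such that
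\begin{equation}\label{eq:stab}
\log\frac{\max_xV_g(x,R)}{v(R)}\ \geq\ c\,\frac{R^2}{1+R}\,\|\psi^*g-g_0\|_{L^2}^2\qquad\text{for every }R>0 .
\end{equation}
\end{theorem}

\begin{remark}
The proof gives $N=101(n+15)+3$. We have not tried to optimize this value.
\end{remark}

\subsection{Strategy of the proof}
We use the second-order method by which Butt, Erchenko and Humbert \cite{BEH} showed that entropy decreases along the Ricci flow near $g_0$. One computes the Hessian of a functional on a slice transverse to the diffeomorphisms, and bounds it below by a variance for the geodesic flow using a Weitzenb\"ock inequality. One then shows that this variance is coercive and absorbs the cubic remainder by interpolation. The method builds on \cite{Fla,GL,GKL,Hum}. Three new issues arise for $V_g(x,R)$.

First, the variance is taken over a finite time, so the microlocal coercive estimate used in \cite{BEH} does not apply. We compute the Hessian of the mean ball volume on transverse traceless tensors in closed form (Proposition \ref{prop:hess}). It is an integral of a spherical function of $\HH^{n+4}$, and we obtain coercivity from Sturm comparison.

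Second, the mean ball volume is not minimized at $g_0$: at small radii it decreases under conformal changes. In these directions we use instead the first variation of $x\mapsto V_g(x,R)$. It has mean zero and turns out to be injective at every radius (Proposition \ref{prop:first}).

Third, the Taylor remainder grows with $R$. At large radii we therefore expand the logarithm of the volume, using a cumulant estimate whose error is linear in $R$ (Section \ref{sec:large}). The two ranges are combined in Section \ref{sec:proof}.

\section{Preliminaries}

Norms and differential operators refer to $g_0$, and $\Delta=\dv\nabla$. We write $dx$ for the volume measure of $g_0$ normalized to mass one, and $\|\cdot\|$ for the associated $L^2$ norm. The constants $C,c>0$, and those implicit in $O(\cdot)$, depend only on $(M,g_0)$. Objects on $M$ are lifted to $\HH^n$ without change of notation. We put $\omega=v'$, a multiple of $\sinh^{n-1}$.

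\subsection{The geodesic flow}
Let $\pi:SM\to M$ be the unit tangent bundle, $\varphi^t$ the geodesic flow and $m$ the Liouville probability measure. Write $\Sigma_RG=\int_0^RG\circ\varphi^t\,dt$. The flow is exponentially mixing on H\"older functions (see \cite{Liv}): there is $\kappa>0$ such that
\begin{equation}\label{eq:mix}
\Big|\int G_1\,(G_2\circ\varphi^t)\,dm-\int G_1\,dm\int G_2\,dm\Big|\leq Ce^{-\kappa|t|}\|G_1\|_{C^{1/2}}\|G_2\|_{C^{1/2}} .
\end{equation}
For $G\in C^{1/2}(SM)$ of mean zero, the \emph{variance} is
\[
\Var(G)=\int_\R\int G\,(G\circ\varphi^t)\,dm\,dt=\lim_{R\to\infty}\frac1R\int(\Sigma_RG)^2\,dm .
\]
For general $G$ we first subtract the mean.

\subsection{Symmetric tensors}
A symmetric $2$-tensor $A$ defines a function $f_A(z)=A(z,z)$ on $SM$. We call $S$ \emph{transverse traceless} (TT) if $\tr S=0$ and $\dv S=0$. In that case $f_S$ is a spherical harmonic of degree two on each fiber, and
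\begin{equation}\label{eq:norm}
\int f_S^2\,dm=\frac{2}{n(n+2)}\|S\|^2 .
\end{equation}
The operator $\nabla^*\nabla$ preserves TT tensors. By the Weitzenb\"ock formula for the exterior covariant derivative, its spectrum on them lies in $[n,\infty)$; see \cite[Chapter 12]{Bes}. We set
\[
\hat S=(\nabla^*\nabla-2)S .
\]
The eigenvalues $\nu$ of $S\mapsto\hat S$ thus satisfy $\nu\geq n-2\geq1$.

The following lemma is Ebin's slice theorem \cite{Eb}, adapted to York's decomposition \cite{Yor}.

\begin{lemma}[Slice lemma]\label{lem:slice}
Let $k\geq6$. Suppose that $g$ is sufficiently $C^{k+3}$-close to $g_0$ and $\Vol(g)=\Vol(g_0)$. Then there is a $C^{k+1}$ diffeomorphism $\psi$ such that
\begin{equation}\label{eq:slice}
\psi^*g=g_0+H+2\tau g_0,\qquad H=S+2\eta g_0,
\end{equation}
where $S$ is TT, $\int\eta\,dx=0$, $\tau\in\R$, and $\|S\|_{C^k}+\|\eta\|_{C^k}+|\tau|\leq C_k\|g-g_0\|_{C^{k+3}}$. Moreover, with $\eps=\|S\|_{C^6}+\|\eta\|_{C^6}$,
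\begin{equation}\label{eq:tau}
\tau=\frac{\|S\|^2}{4n}-\frac{n-2}2\|\eta\|^2+O(\eps^3).
\end{equation}
\end{lemma}

\begin{proof}
Write $\psi=\exp Z$ and let $A^\circ$ denote the trace-free part of $A$. The map $(Z,g)\mapsto\dv(\psi^*g)^\circ$ is $C^1$ from a neighborhood of $(0,g_0)$ in $C^{k+1,1/2}\times C^{k+3}$ to $C^{k-1,1/2}$. Its derivative in $Z$ at $(0,g_0)$ is $Z\mapsto\dv(\mathcal L_Zg_0)^\circ$. This operator is elliptic and self-adjoint. Its kernel consists of conformal Killing fields, which vanish because the Ricci curvature is negative. The implicit function theorem gives \eqref{eq:slice}.

The volume density of $g_0+A$ is
\begin{equation}\label{eq:J}
J_A=1+\tfrac12\tr A+\tfrac18(\tr A)^2-\tfrac14|A|^2+O(|A|^3).
\end{equation}
For $A=H+2\tau g_0$, the condition $\int J_A\,dx=1$ gives first $\tau=O(\eps^2)$ and then \eqref{eq:tau}.
\end{proof}

\begin{lemma}\label{lem:rot}
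Let $\Lambda$ be a continuous linear functional on the space of $C^2$ symmetric tensors on $\HH^n$. If $\Lambda$ is invariant under the isometries fixing a point $x$, then it vanishes on TT tensors.
\end{lemma}

\begin{proof}
By averaging, we may assume that the TT tensor $S$ is invariant under these isometries. It is then determined by the radial function $S(\partial_r,\partial_r)$, where $r=d(x,\cdot)$. The function $b=\cosh r$ satisfies $\nabla^2b=b\,g_0$, so the vector field $S\nabla b$ is divergence-free. Its flux through each sphere about $x$ vanishes, so $S(\partial_r,\partial_r)=0$.
\end{proof}

\subsection{Spherical functions}
For $\lambda\geq0$, let $\chi_\lambda$ be the solution, smooth at $0$, of
\begin{equation}\label{eq:chi}
\chi''+(n+3)\coth t\;\chi'+(\lambda+2n+2)\chi=0,\qquad\chi(0)=1 .
\end{equation}
It is a spherical function of $\HH^{n+4}$. The next lemma is the source of all our coercivity estimates. The reflection argument in its proof is classical; see Makai \cite{Mak}.

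\begin{lemma}\label{lem:pos}
For $j\in\{0,2\}$, $\lambda\geq0$ and $R>0$,
\[
\int_0^R\sinh^jt\;\chi_\lambda(t)\,dt\geq c\,\min\big(R,(1+\lambda)^{-1/2}\big)^{j+1}.
\]
\end{lemma}

\begin{proof}
Put $\alpha=(n+3)/2>2$ and $\Lambda=\lambda+2n+2$. The function $y=\sinh^\alpha t\;\chi_\lambda$ solves $y''+Ky=0$, where $K=\Lambda-\alpha^2-\alpha(\alpha-1)/\sinh^2t$ is increasing. We claim that
\begin{equation}\label{eq:arch}
\int_0^ty\geq0\qquad\text{for all }t>0 .
\end{equation}

This is clear if $y$ has no positive zero. Otherwise let $0=t_0<t_1<\cdots$ be its zeros, and fix $i\geq1$. The reflected function $\tilde y(t)=-y(2t_i-t)$ has the same Cauchy data as $y$ at $t_i$. On $(t_i,2t_i-t_{i-1})$ it solves the equation with the smaller potential $K(2t_i-t)$. By the Wronskian identity, $y/\tilde y$ decreases from $1$ for as long as neither function vanishes. Hence $t_{i+1}$ exists, $t_{i+1}\leq2t_i-t_{i-1}$, and $|y|\leq|\tilde y|$ on $[t_i,t_{i+1}]$. The areas of the successive arches of $y$ therefore decrease, which proves \eqref{eq:arch}.

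The quantity $\chi_\lambda'^2+\Lambda\chi_\lambda^2$ is non-increasing. So $|\chi_\lambda'|\leq\Lambda^{1/2}$, and $\chi_\lambda\geq\frac12$ on $[0,r]$, where $r=\min(R,\frac12\Lambda^{-1/2})$. With the decreasing weight $W=\sinh^{j-\alpha}$, the integral to be estimated is
\[
\int_0^RWy=\int_0^r\big(W-W(r)\big)y+\int_0^R\min\big(W,W(r)\big)\,y .
\]
The last integral is non-negative, by \eqref{eq:arch} and an integration by parts. On $[0,r/2]$ we have $W-W(r)\geq(1-2^{j-\alpha})W$, so the first integral on the right is at least $cr^{j+1}$.
\end{proof}

\section{Definition and first variation of the functional $\Phi_R$}

We study the function on $M$ given by
\[
\Phi_R(g)=V_g(\cdot,R)/v(R).
\]
All computations are made in polar coordinates for $g_0$. For a symmetric tensor $A$ with small $C^6$ norm, set
\[
D_A(z,t)=d_{g_0+A}(\pi z,\pi\varphi^tz),
\]
where the distance is taken in the universal cover.

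\subsection{Smoothness with control in the radius}
Define $F_A(z)\in z^\perp$ by $\langle F_A(z),Y\rangle=\frac12(\nabla_YA)(z,z)-(\nabla_zA)(z,Y)$, and set
\begin{equation}\label{eq:p}
p_A(z)=-\frac18f_A(z)^2-\frac14\int_\R e^{-|s|}\langle F_A(z),F_A(\varphi^sz)\rangle\,ds .
\end{equation}
Here vectors along a geodesic are compared by parallel transport. The geodesic flow and parallel transport have Lipschitz constants $O(e^{|s|})$ at time $s$, so $\|p_A\|_{C^{1/2}}\leq C\|A\|^2_{C^6}$.

\begin{lemma}\label{lem:dist}
The following hold for $A$ in a fixed small ball about $0$ in $C^6$ and for $t\geq\frac12$.
\begin{enumerate}
\item The derivatives of $D_A$ in $A$ of order at most $3$ are $O(t)$. The derivatives of $\partial_tD_A$ in $(A,t)$ of order at most $2$ are $O(1)$. In particular, $\partial_tD_A=1+O(\|A\|_{C^6})$.
\item We have $D_A=t+u_A+w_A+O(t\|A\|_{C^6}^3)$, where $u_A=\frac12\Sigma_tf_A$ and $w_A$ is quadratic in $A$. Moreover,
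\[
w_A=\Sigma_tp_A+O(\|A\|^2_{C^6}),\qquad w_A\leq-\tfrac18\Sigma_t(f_A^2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The metric $g_0+A$ is negatively curved, so $D_A$ is the length of the unique geodesic between the two points. In Fermi coordinates along the hyperbolic segment, we look for this geodesic as the graph of a normal field $Y$ on $[0,t]$ which vanishes at both ends. The geodesic equation is $Y''-Y=\mathcal N$. Here $\mathcal N$ is a smooth expression in $Y$, $Y'$ and the $1$-jet of $A$ along the graph, and $\mathcal N=O(\|A\|_{C^1}+|Y|^2+|Y'|^2)$. The Dirichlet Green function of $1-\partial_s^2$ on $[0,t]$ is
\begin{equation}\label{eq:green}
\mathcal G(s,s')=\tfrac12e^{-|s-s'|}+O\big(e^{-s-s'}+e^{s+s'-2t}\big),
\end{equation}
and the inverse operator is bounded from $C^0$ to $C^2$ uniformly in $t$.

The implicit function theorem therefore gives $Y$ as a $C^3$ function of $A$, with bounds independent of $z$ and $t$. The same applies to the dependence on $t$, since a small change of $t$ can be absorbed by reparametrizing the last part $[t-\frac14,t]$ of the interval. Now $D_A$ is the integral over $[0,t]$ of a smooth expression in $A,Y,Y'$. Also, $\partial_tD_A$ is the $(g_0+A)$-inner product of $\varphi^tz$ with the final unit tangent vector of the geodesic. This proves (1).

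To second order in $(A,Y)$, the length of the graph of $Y$ is
\[
t+\int_0^t\Big(\tfrac12f_A-\tfrac18f_A^2+\tfrac12(|Y'|^2+|Y|^2)+\langle F_A,Y\rangle\Big)ds .
\]
Minimizing over $Y$ gives
\[
w_A=-\tfrac18\Sigma_t(f_A^2)-\tfrac12\iint\mathcal G(s,s')\langle F_A(\varphi^sz),F_A(\varphi^{s'}z)\rangle\,ds\,ds' .
\]
The double integral is non-negative, and (2) follows from \eqref{eq:green}.
\end{proof}

For $0<t<\frac12$, the distance is of course also smooth in $A$, and we keep the notation $u_A,w_A$ for its first two Taylor coefficients. They are $O(t)$ as $t\to0$.

Let $r_*(z)$ be the solution of $D_A(z,r_*)=R$, and let $dz$ be the uniform probability measure on $S_xM$. Then
\begin{equation}\label{eq:polar}
V_{g_0+A}(x,R)=\int_{S_xM}\mathcal V(z,r_*(z))\,dz,\qquad\mathcal V(z,r)=\int_0^rJ_A(\pi\varphi^tz)\,\omega(t)\,dt .
\end{equation}

\begin{lemma}\label{lem:taylor}
If $\|A\|_{C^6}$ is small and $R\|A\|_{C^6}\leq1$, then for $s\in[0,1]$ and $j=1,2,3$,
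\[
|\partial_s^j\Phi_R(g_0+sA)|\leq CR^2(1+R)^{j-2}\|A\|_{C^6}^j .
\]
\end{lemma}

\begin{proof}
Suppose that $R\geq1$. By Lemma \ref{lem:dist}(1) and implicit differentiation, $|r_*-R|\leq C$ and $|\partial_s^jr_*|\leq C(R\|A\|_{C^6})^j$. At $r_*$, the function $\omega$ and its first two derivatives are $O(v(R))$. Differentiating \eqref{eq:polar} gives the claim.

Suppose that $R\leq1$. We use polar coordinates for the perturbed metric instead. The volume element is $\det B(t)$, where
\[
B(t)=tI-\int_0^t(t-t')\,\mathcal R(t')B(t')\,dt'
\]
and $\mathcal R$ is the Jacobi operator in a parallel frame. Hence $B(t)=t(I+t^2B_1(t))$, where $B_1$ is a $C^3$ function of the metric in $C^6$, uniformly for $t\in[0,1]$. The derivatives of $\Phi_R$ are therefore $O(R^2)$.
\end{proof}

We write the Taylor expansion as $\Phi_R(g_0+A)=1+L_RA+Q_R(A)+\cdots$, with $L_R$ linear and $Q_R$ quadratic.

\subsection{The first variation at a hyperbolic metric}
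From \eqref{eq:polar},
\begin{equation}\label{eq:L}
v(R)\,L_RA(x)=\int_{S_xM}\Big(\int_0^R\tfrac12\tr A(\pi\varphi^tz)\,\omega(t)\,dt-\omega(R)\,u_A(z,R)\Big)dz .
\end{equation}
For a constant $\tau$, this gives $L_R(2\tau g_0)=\tau\big(n-R\omega(R)/v(R)\big)=O(R^2|\tau|)$.

\begin{proposition}\label{prop:first}
We have $L_RS=0$ for every TT tensor $S$. If $\eta\neq0$ has mean zero, then $L_R(2\eta g_0)$ has mean zero and
\[
\max_ML_R(2\eta g_0)\geq c\,\min(R^2,1)\,\frac{\|\eta\|^2_{H^{-1/2}}}{\|\eta\|_{C^0}} .
\]
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{lem:rot}. Suppose that $\Delta\eta=-\lambda\eta$ with $\lambda>0$. The mean of $\eta$ over the sphere of radius $t$ about $x$ is $\eta(x)\xi(t)$, where $\xi''+(n-1)\coth t\;\xi'+\lambda\xi=0$ and $\xi(0)=1$. Put $\zeta=-n\xi'/\lambda$. Then
\[
n\int_0^R\xi\omega=\omega(R)\zeta(R),\qquad n\xi=\zeta'+(n-1)\coth t\;\zeta .
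\]
By \eqref{eq:L},
\[
L_R(2\eta g_0)=\frac{\omega(R)}{v(R)}\Big(\zeta(R)-\int_0^R\xi\Big)\eta=\frac{\omega(R)}{v(R)}\cdot\frac{n-1}n\int_0^R\sinh t\,\Big(\frac\zeta{\sinh}\Big)'dt\cdot\eta .
\]
If $\xi$ is the spherical function of $\HH^d$ with eigenvalue $\lambda$, differentiating its equation shows that $-d\,\xi'/(\lambda\sinh t)$ is the spherical function of $\HH^{d+2}$ with eigenvalue $\lambda+d$. We apply this twice and obtain
\[
L_R(2\eta g_0)=-\frac{\omega(R)}{v(R)}\cdot\frac{(n-1)(\lambda+n)}{n(n+2)}\int_0^R\sinh^2t\;\chi_\lambda(t)\,dt\cdot\eta .
\]
Since $\omega/v\geq c\max(1,1/R)$, Lemma \ref{lem:pos} shows that this multiplier is at most $-c\min(R^2,1)(1+\lambda)^{-1/2}$.

For general $\eta$ of mean zero, we expand in eigenfunctions. The function $G=L_R(2\eta g_0)$ has mean zero, and
\[
c\min(R^2,1)\|\eta\|^2_{H^{-1/2}}\leq-\int\eta\,G\,dx\leq\|\eta\|_{C^0}\|G\|_{L^1}\leq2\|\eta\|_{C^0}\max G.\qedhere
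\]
\end{proof}

\section{Computing the Hessian of the mean ball volume}

In this section $S$ is a TT tensor, $f=f_S$, $\hat f=f_{\hat S}$, $u=u_S$ and $w=w_S$. By \eqref{eq:tau}, the path $g_0+sS$ must be corrected by $2s^2\frac{\|S\|^2}{4n}g_0$ to preserve volume to second order. The second-order coefficient of $\int\Phi_R\,dx$ along the corrected path is $\omega(R)q(R)/v(R)$, where $q$ is defined by
\begin{equation}\label{eq:qdef}
\frac{\omega(R)}{v(R)}\,q(R)=\int Q_R(S)\,dx+\frac{\|S\|^2}{4n}\Big(n-\frac{R\omega(R)}{v(R)}\Big).
\end{equation}

\subsection{Computing the correlations}
Define
\[
\Gamma(t)=\int f\,(f\circ\varphi^t)\,dm,\qquad\hat\Gamma(t)=\int f\,(\hat f\circ\varphi^t)\,dm,\qquad I(t)=\int_0^t\Gamma,\qquad\hat I(t)=\int_0^t\hat\Gamma .
\]
The functions $\Gamma$ and $\hat\Gamma$ are even, because $f$ and $\hat f$ are invariant under $z\mapsto-z$.

Fix $x\in\HH^n$. We regard functions of $(z,r)\in S_x\HH^n\times(0,\infty)$ as functions of the point $\pi\varphi^rz$. Thus $f$ also stands for $f(\varphi^rz)=S(\nabla r,\nabla r)$. Let $\Delta_z$ be the Laplacian of the unit sphere $S_x\HH^n$. We abbreviate $\mathsf s=\sinh r$ and $\mathsf c=\cosh r$, and a prime denotes $\partial_r$.

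\begin{lemma}\label{lem:corr}
The function $P=\mathsf s^2f$ satisfies $\Delta P=-\mathsf s^2\hat f$. Moreover,
\begin{equation}\label{eq:ode}
\Gamma''+(n+3)\coth r\;\Gamma'+(2n+2)\Gamma=-\hat\Gamma .
\end{equation}
If $S=\sum_jS_j$ is the orthogonal decomposition with $\hat S_j=\nu_jS_j$, then
\begin{equation}\label{eq:spec}
\hat\Gamma=\frac2{n(n+2)}\sum_j\nu_j\|S_j\|^2\chi_{\nu_j}.
\end{equation}
\end{lemma}

\begin{proof}
With $b=\cosh r$ we have $P=S(\nabla b,\nabla b)$ and $\nabla^2b=b\,g_0$. Hence
\[
\Delta P=-(\nabla^*\nabla S)(\nabla b,\nabla b)+2S(\nabla b,\nabla b)+4b\,(\dv S)(\nabla b)+2b^2\tr S=-\hat S(\nabla b,\nabla b).
\]
In polar coordinates, this reads
\begin{equation}\label{eq:P}
P''+(n-1)\coth r\;P'+\mathsf s^{-2}\Delta_zP=-\mathsf s^2\hat f .
\end{equation}
Let $S'$ be another TT tensor, so that $\Delta_zf_{S'}=-2nf_{S'}$ on $S_xM$. Multiply \eqref{eq:P} by $f_{S'}(z)$ and integrate over $SM$. This gives \eqref{eq:ode} for the correlations of $f_{S'}$ with $f$ and $\hat f$; the case $S'=S$ is \eqref{eq:ode} itself.

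If $\hat S=\nu S$, the correlation of $f_{S'}$ with $f$ therefore solves the equation in \eqref{eq:chi} with $\lambda=\nu$. It is regular at $0$, so by \eqref{eq:norm} it equals $\frac2{n(n+2)}\langle S',S\rangle_{L^2}\,\chi_\nu$. This proves \eqref{eq:spec}.
\end{proof}

\subsection{Computing the Hessian}

\begin{proposition}\label{prop:hess}
We have $q(0^+)=0$ and
\begin{equation}\label{eq:hess}
q'(r)=\frac1{4\sinh^2r}\int_0^r\sinh^2t\;\hat I(t)\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Write $\langle G\rangle=\int G(z,r)\,dm(z)$, a function of $r$. Let $\sigma=\langle u^2\rangle$ be the finite-time variance. Since $u'=f/2$,
\begin{equation}\label{eq:sigma}
\sigma'=\langle uf\rangle=\tfrac12I,\qquad\sigma''=\tfrac12\Gamma .
\end{equation}

\emph{Step 1: reduction to $\langle w\rangle$.} For $A=sS$ we have $r_*=R-su+s^2(uu'-w)+O(s^3)$, with $u$ and $w$ evaluated at $R$. Also $J_A=1-\frac{s^2}4|S|^2+O(s^3)$. By \eqref{eq:polar},
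\[
v\int Q_R(S)\,dx=-\tfrac14\|S\|^2v-\omega\langle w\rangle+\tfrac12(\omega\sigma)' .
\]
Hence
\begin{equation}\label{eq:q}
q(r)=-\langle w\rangle+\frac12\sigma'+\frac{n-1}2\coth r\;\sigma-\frac{\|S\|^2}{4n}\,r ,
\end{equation}
and in particular $q(0^+)=0$.

\emph{Step 2: the eikonal equation.} The function $D_{sS}$ has unit gradient for $g_0+sS$. The inverse of this metric is $1-sS+s^2S^2+O(s^3)$. The terms of order $s^2$ give
\[
w'=-\tfrac12|\nabla u|^2+S(\nabla r,\nabla u)-\tfrac12|S\nabla r|^2 .
\]
The last term has mean $-\|S\|^2/(2n)$. For the other two we use the divergence theorem in the form $\langle\dv Z\rangle=\omega^{-1}\big(\omega\langle Z\cdot\nabla r\rangle\big)'$. Since $S$ is TT and $\nabla^2r=\coth r\,(g_0-dr^2)$, we have $\dv(S\nabla r)=-\coth r\;f$. The choices $Z=uS\nabla r$ and $Z=u\nabla u$ give
\begin{align*}
\langle S(\nabla r,\nabla u)\rangle&=\sigma''+n\coth r\;\sigma',\\
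\langle|\nabla u|^2\rangle&=\tfrac12\big(\sigma''+(n-1)\coth r\;\sigma'\big)-\langle u\Delta u\rangle .
\end{align*}

\emph{Step 3: the Laplacian of $u$.} Put $E=\int_0^r\sinh^2t\;\hat f(\varphi^tz)\,dt$. We integrate \eqref{eq:P} from $0$ to $r$, using $\mathsf s^{-2}\Delta_zP=\Delta_zf$ and $\int_0^r\coth t\;P'\,dt=\mathsf{sc}f+2u$. This gives
\[
2\Delta_zu=-\mathsf s^2f'-(n+1)\,\mathsf{sc}f-2(n-1)u-E .
\]
Since $\Delta u=\frac12f'+\frac{n-1}2\coth r\;f+\mathsf s^{-2}\Delta_zu$, we obtain
\[
\Delta u=-\coth r\;f-\frac{(n-1)u}{\mathsf s^2}-\frac E{2\mathsf s^2} .
\]
Substituting in Step 2,
\[
\langle w\rangle'=\frac34\sigma''+\frac{3n-1}4\coth r\;\sigma'-\frac{(n-1)\sigma}{2\mathsf s^2}-\frac{\langle uE\rangle}{4\mathsf s^2}-\frac{\|S\|^2}{2n}.
\]
We now differentiate \eqref{eq:q}. By \eqref{eq:sigma} and \eqref{eq:norm},
\begin{equation}\label{eq:q1}
q'=\frac18\Big((n+2)\Gamma(0)-\Gamma-(n+1)\coth r\;I\Big)+\frac{\langle uE\rangle}{4\mathsf s^2}.
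\end{equation}

\emph{Step 4: simplification.} Because $\hat\Gamma$ is even,
\begin{equation}\label{eq:uE}
\begin{split}
\langle uE\rangle&=\frac12\int_0^r\sinh^2t\,\big(\hat I(t)+\hat I(r-t)\big)dt\\
&=\frac12\int_0^r\big(\sinh^2t+\sinh^2(r-t)\big)\hat I(t)\,dt .
\end{split}
\end{equation}
Next let $B=(n+2)\Gamma(0)\,\mathsf s-\mathsf s\,\Gamma-(n+1)\,\mathsf c\,I$, so that the bracket in \eqref{eq:q1} is $B/\mathsf s$. We have $B(0)=B'(0)=0$, and $B''-B=\mathsf s\,\hat\Gamma$ by \eqref{eq:ode}. Therefore
\[
B=\int_0^r\sinh(r-t)\sinh t\;\hat\Gamma(t)\,dt=-\int_0^r\sinh(r-2t)\,\hat I(t)\,dt .
\]
Since $\sinh r\sinh(r-2t)=\sinh^2(r-t)-\sinh^2t$,
\begin{equation}\label{eq:B}
\frac B{\mathsf s}=\frac1{\mathsf s^2}\int_0^r\big(\sinh^2t-\sinh^2(r-t)\big)\hat I(t)\,dt .
\end{equation}
Inserting \eqref{eq:uE} and \eqref{eq:B} in \eqref{eq:q1} gives \eqref{eq:hess}.
\end{proof}

\begin{remark}
Suppose that $\hat S=\nu S$. As $R\to0$, formula \eqref{eq:hess} gives $\omega q/v\sim\nu\|S\|^2R^2/(24(n+2))$, in agreement with the second variation of the total scalar curvature. As $R\to\infty$, it gives $\omega q/v\sim\frac{n-1}{16}\nu\Var(f)\,R$, in agreement with Flaminio's second variation of the entropy \cite{Fla}.
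\end{remark}

\subsection{Lower bound for the Hessian}

\begin{corollary}\label{cor:coer}
For every TT tensor $S$ and every $R>0$,
\[
q(R)\geq c\min(R^3,R)\,\|S\|^2,\qquad\frac{\omega(R)}{v(R)}\,q(R)\geq c\,\frac{R^2}{1+R}\,\|S\|^2 .
\]
\end{corollary}

\begin{proof}
By \eqref{eq:spec}, Lemma \ref{lem:pos} and the bound $\nu_j\geq1$,
\[
\hat I(t)\geq c\min(t,1)\sum_j\nu_j(1+\nu_j)^{-1/2}\|S_j\|^2\geq c\min(t,1)\,\|S\|^2 .
\]
Thus $q'(r)\geq c\min(r^2,1)\|S\|^2$ by \eqref{eq:hess}. We integrate, and use $\omega/v\geq c\max(1,1/R)$.
\end{proof}

At large radii we also need the conformal directions. For $H=S+2\eta g_0$ with $S$ TT and $\int\eta\,dx=0$, define
\[
\mathcal H(H)=-\int p_H\,dm+\frac{n-1}8\Var(f_H)-\frac{\|S\|^2}{4n}+\frac{n-2}2\|\eta\|^2 .
\]

\begin{corollary}\label{cor:H}
We have $\mathcal H(H)\geq c\|H\|^2$.
\end{corollary}

\begin{proof}
By \eqref{eq:q} and Lemma \ref{lem:dist}(2), $\mathcal H(S)=\lim_{R\to\infty}q(R)/R$. This is at least $c\|S\|^2$ by Corollary \ref{cor:coer}. Lemma \ref{lem:dist}(2) also gives $-\int p_{2\eta g_0}\,dm\geq\frac12\|\eta\|^2$, so $\mathcal H(2\eta g_0)\geq\frac{n-1}2\|\eta\|^2$.

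It remains to see that the cross terms vanish. Since $F_{2\eta g_0}(z)$ is the component of $\nabla\eta$ orthogonal to $z$, they are superpositions over $t$ of
\[
\int\eta(\pi z)\,f_S(\varphi^tz)\,dm\qquad\text{and}\qquad\int\langle\nabla\eta(\pi z),F_S(\varphi^tz)\rangle\,dm .
\]
After an integration by parts in the second one, both have the form $\int\eta(x)\Lambda_x(S)\,dx$, where $\Lambda_x$ is invariant under the isometries fixing $x$. They vanish by Lemma \ref{lem:rot}.
\end{proof}

\section{Expansion of $\log\Phi_R$ at large radii}\label{sec:large}

\subsection{Exponential moments of orbit integrals}
We first extend \eqref{eq:mix} to densities which are regular only in the unstable direction. The argument is Margulis's thickening method; see \cite{KM}.

For this subsection we may pass to the orientation cover. The oriented frame bundle is then a quotient of $\mathsf G=\mathrm{SO}_0(n,1)$, and the geodesic flow lifts to right multiplication by a one-parameter group $a_t$. Let $\mathsf N\cong\R^{n-1}$ be the unstable horospherical subgroup and $\mathsf P$ the opposite parabolic subgroup. For a function $\rho$ on $SM$, lifted to the frame bundle, put
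\[
\|\rho\|_u=\|\rho\|_{L^1}+\sup_{\mathsf n\in\mathsf N,\ 0<|\mathsf n|\leq1}|\mathsf n|^{-1/2}\,\|\rho(\cdot\,\mathsf n)-\rho\|_{L^1}.
\]

\begin{lemma}\label{lem:umix}
There is $\kappa_1>0$ such that, if $\int\rho\,dm=0$ and $t\geq0$, then
\[
\Big|\int\rho\,(G\circ\varphi^t)\,dm\Big|\leq Ce^{-\kappa_1t}\|\rho\|_u\|G\|_{C^{1/2}} .
\]
\end{lemma}

\begin{proof}
Let $\rho_\theta(z)$ be the average of $\rho(z\,\mathsf p\,\mathsf n)$ against smooth probability densities on $\mathsf P$ and $\mathsf N$ at scale $\theta$ about the identity. Then $\rho_\theta$ has mean zero and $\|\rho_\theta\|_{C^1}\leq C\theta^{-1-\dim\mathsf G}\|\rho\|_{L^1}$.

We claim that replacing $\rho$ by $\rho_\theta$ changes the integral by at most $C\theta^{1/2}\|\rho\|_u\|G\|_{C^{1/2}}$. For the factor $\mathsf n$, this is the definition of $\|\rho\|_u$. The factor $\mathsf p$ can be moved onto $G$ by a change of variables, and $a_{-t}\mathsf p^{-1}a_t$ stays within $C\theta$ of the identity for $t\geq0$. This proves the claim.

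Finally, we apply \eqref{eq:mix} to $G$ and to the fiber average of $\rho_\theta$, which is a function on $SM$. Taking $\theta=e^{-\kappa't}$ with $\kappa'$ small completes the proof.
\end{proof}

\begin{proposition}\label{prop:cum}
Let $\|U\|_{C^{1/2}}\leq\eps\leq1$ and $Z_R=\int e^{\Sigma_RU}dm$. Let $\mu_R$ be the probability measure $Z_R^{-1}e^{\Sigma_RU}m$. Then, for all $R\geq0$ and $G\in C^{1/2}(SM)$,
\begin{align}
\log Z_R&=R\Big(\int U\,dm+\frac12\Var(U)\Big)+O(\eps^2+R\eps^{5/2}),\label{eq:cum}\\
\int G\circ\varphi^R\,d\mu_R&=\int G\,dm+O(\eps\|G\|_{C^{1/2}}).\label{eq:end}
\end{align}
\end{proposition}

\begin{proof}
We may assume that $\int U\,dm=0$. The image of $\mu_t$ under $\varphi^t$ has density
\[
\rho_t=Z_t^{-1}\exp\int_0^tU\circ\varphi^{-s}\,ds .
\]
Unstable leaves contract under $\varphi^{-s}$, so $|\log\rho_t(z\mathsf n)-\log\rho_t(z)|\leq C\eps|\mathsf n|^{1/2}$ for all $t$. Put
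\[
k_t=\partial_t\log Z_t=\int U\rho_t\,dm,\qquad\zeta_t=(U-k_t)\rho_t .
\]
Then $\zeta_t$ has mean zero and $\|\zeta_t\|_u\leq C\eps$. We differentiate $\int G\circ\varphi^t\,d\mu_s$ in $s$ and integrate over $[0,t]$. This gives
\begin{equation}\label{eq:duh}
\int G\rho_t\,dm-\int G\,dm=\int_0^t\int\zeta_{t-r}\,(G\circ\varphi^r)\,dm\,dr .
\end{equation}
By Lemma \ref{lem:umix}, the inner integral is at most
\begin{equation}\label{eq:inner}
C\eps\min\big(\|G\|_{C^0},\,e^{-\kappa_1r}\|G\|_{C^{1/2}}\big)
\end{equation}
in absolute value. This proves \eqref{eq:end}. With $G=U$, it shows that $k_t=O(\eps^2)$.

Now let $G_r=U\cdot(U\circ\varphi^r)$. We have $\|G_r\|_{C^0}\leq C\eps^2$ and $\|G_r\|_{C^{1/2}}\leq Ce^{r/2}\eps^2$. So \eqref{eq:duh} and \eqref{eq:inner}, applied to $G_r$, give $\int G_r\rho_s\,dm=\int G_r\,dm+O((1+r)\eps^3)$ for all $s$. Hence
\[
\int\zeta_{t-r}\,(U\circ\varphi^r)\,dm-\int G_r\,dm=O\big((1+r)\eps^3\big).
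\]
Each of the two terms on the left is also $O(\eps^2e^{-\kappa_2r})$, where $\kappa_2=\min(\kappa,\kappa_1)$. We insert the better of the two bounds in \eqref{eq:duh} with $G=U$, and obtain
\[
k_t=\int_0^t\int G_r\,dm\,dr+O\big(\eps^3\log^2(2/\eps)\big)=\tfrac12\Var(U)+O\big(\eps^2e^{-\kappa t}+\eps^{5/2}\big).
\]
Integrating over $t\in[0,R]$ proves \eqref{eq:cum}.
\end{proof}

\subsection{Lower bound for the mean ball volume}

\begin{proposition}\label{prop:large}
Let $g=g_0+H+2\tau g_0$ be as in Lemma \ref{lem:slice}, with $\eps>0$ small. If $R\geq\eps^{-1/10}$, then
\[
\log\int\Phi_R(g)\,dx\geq R\big((n-1)\mathcal H(H)-C\eps^{2.05}\big).
\]
\end{proposition}

\begin{proof}
Put $A=H+2\tau g_0$ and $U=-(n-1)(\frac12f_H+\tau+p_H)$. Then $\|U\|_{C^{1/2}}\leq C\eps$ and $\int U\,dm=O(\eps^2)$. By \eqref{eq:tau},
\begin{equation}\label{eq:UH}
\int U\,dm+\tfrac12\Var(U)=(n-1)\mathcal H(H)+O(\eps^3).
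\end{equation}
By Lemma \ref{lem:dist}(2), the function $Y=R-D_A(\cdot,R)$ satisfies
\begin{equation}\label{eq:Y}
(n-1)Y=\Sigma_RU+O(\eps^2+R\eps^3).
\end{equation}

We first estimate the integrand in \eqref{eq:polar}. By Lemma \ref{lem:dist}(1), $r_*-R=(1+O(\eps))Y$, and in particular $r_*\geq R/2$. For $r\geq R/2$ we have $\omega(r)/v(r)=n-1+O(\eps^2)$, and so $\partial_r\log\mathcal V=n-1+O(\eps)$. Therefore
\[
\log\mathcal V(z,r_*)\geq\log\mathcal V(z,R)+(n-1)Y-C\eps|Y| .
\]
Next, $J_A=1+n\eta+O(\eps^2)$. The function $t\mapsto\mathbf 1_{t\leq R}\,\omega(R-t)/v(R)$ differs from $(n-1)e^{-(n-1)t}$ by $O(e^{-R})$ in $L^1(0,\infty)$. Thus
\[
\log\frac{\mathcal V(z,R)}{v(R)}=\Psi(\varphi^Rz)+O(\eps^2),\qquad\Psi=n(n-1)\int_0^\infty e^{-(n-1)t}\,\eta\circ\pi\circ\varphi^{-t}\,dt .
\]
Here $\Psi$ has mean zero and $\|\Psi\|_{C^{1/2}}\leq C\eps$.

We insert these estimates and \eqref{eq:Y} in \eqref{eq:polar}, and apply Jensen's inequality for the measure $\mu_R$ associated with $U$. This yields
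\begin{equation}\label{eq:jensen}
\log\int\Phi_R(g)\,dx\geq\log Z_R+\int\Psi\circ\varphi^R\,d\mu_R-C\eps\int|\Sigma_RU|\,d\mu_R-C(\eps^2+R\eps^3).
\end{equation}
The second term on the right is $O(\eps^2)$ by \eqref{eq:end}.

For the third term, let $\beta=1+(\eps\sqrt R)^{-1}$. Then $\beta\eps\leq\eps+\eps^{1/20}$ is small, so \eqref{eq:cum} applies to $U$ and to $(1\pm\beta)U$. It shows that the logarithms of the three exponential moments are $O(\beta^2R\eps^2)$. By Jensen's inequality,
\[
\beta\int|\Sigma_RU|\,d\mu_R\leq\log\int\big(e^{\beta\Sigma_RU}+e^{-\beta\Sigma_RU}\big)\,d\mu_R\leq\log2+C\beta^2R\eps^2 .
\]
Hence $\int|\Sigma_RU|\,d\mu_R\leq C(\eps\sqrt R+R\eps^2)$. By \eqref{eq:cum} and \eqref{eq:UH}, the right side of \eqref{eq:jensen} is therefore at least
\[
(n-1)R\,\mathcal H(H)-C\big(\eps^2\sqrt R+R\eps^{5/2}\big).
\]
Since $R^{-1/2}\leq\eps^{1/20}$, the proposition follows.
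\end{proof}

\section{Taylor expansion of $\Phi_R$ and proof of the theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $k=101(n+15)$ and $N=k+3$. We apply Lemma \ref{lem:slice}. The left side of \eqref{eq:stab} is invariant under diffeomorphisms, so we may replace $g$ by $\psi^*g=g_0+H+2\tau g_0$. Taking $\delta$ small, we may assume that $\|S\|_{C^k}+\|\eta\|_{C^k}\leq1$ and that $\eps$ is as small as we wish. If $\eps=0$, then $g=g_0$ and there is nothing to prove.

By Sobolev embedding and interpolation, every tensor $T$ satisfies
\[
\|T\|_{C^6}\leq C\|T\|_{H^{7+n/2}}\leq C\|T\|_{H^{-1/2}}^{1-\theta}\|T\|_{C^k}^\theta,\qquad\theta=\frac{n+15}{2k+1}\leq\frac1{202}.
\]
Consequently,
\begin{equation}\label{eq:interp}
\|T\|^2\geq c\|T\|^2_{H^{-1/2}}\geq c\|T\|_{C^6}^{2.01}\qquad\text{for }T=S,\ \eta,\ H .
\end{equation}
In particular $\tau^2\leq C\eps^4\leq C\|H\|^2$. It therefore suffices to prove
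\begin{equation}\label{eq:goal}
\log\max_M\Phi_R(g)\geq c\,\frac{R^2}{1+R}\,\|H\|^2 .
\end{equation}
We distinguish three cases.

\emph{Case 1: $R\geq\eps^{-1/10}$.} By Proposition \ref{prop:large} and Corollary \ref{cor:H},
\[
\log\max_M\Phi_R(g)\geq R\big(c\|H\|^2-C\eps^{2.05}\big).
\]
Since $\|H\|^2\geq c\eps^{2.01}$ by \eqref{eq:interp}, the error term is absorbed and \eqref{eq:goal} follows.

In the remaining cases $R\leq\eps^{-1/10}$. Then Lemma \ref{lem:taylor} applies to $A=H+2\tau g_0$, and $\frac{R^2}{1+R}\|H\|^2\leq1$. So it is enough to prove \eqref{eq:goal} with $\max\Phi_R(g)-1$ on the left.

\emph{Case 2: $R\leq\eps^{-1/10}$ and $\|\eta\|_{C^6}\geq\eps^{3/2}$.} We expand to first order. By Lemma \ref{lem:taylor}, and because $L_RS=0$ and $\tau=O(\eps^2)$,
\[
\Phi_R(g)=1+L_R(2\eta g_0)+O(R^2\eps^2).
\]
Proposition \ref{prop:first} and \eqref{eq:interp} give
\[
\max_ML_R(2\eta g_0)\geq c\min(R^2,1)\,\|\eta\|_{C^6}^{1.01}\geq c\min(R^2,1)\,\eps^{1.515}.
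\]
The error term is at most $C\min(R^2,1)\,\eps^{1.8}$, so it is absorbed. Since $\frac{R^2}{1+R}\leq\min(R^2,1)\,\eps^{-1/10}$, we conclude that
\[
\max_M\Phi_R(g)-1\geq c\,\frac{R^2}{1+R}\,\eps^{1.615}\geq c\,\frac{R^2}{1+R}\,\|H\|^2 .
\]

\emph{Case 3: $R\leq\eps^{-1/10}$ and $\|\eta\|_{C^6}<\eps^{3/2}$.} Now $\|S\|_{C^6}\geq\eps/2$. By \eqref{eq:interp}, $\|S\|^2\geq c\eps^{2.01}$, and hence $\|S\|^2\geq c\|H\|^2$. We expand to second order and average over $M$.

The function $L_RH$ has mean zero, and $\tau=\|S\|^2/(4n)+O(\eps^3)$ by \eqref{eq:tau}. By Lemma \ref{lem:taylor} and polarization,
\[
Q_R(H+2\tau g_0)=Q_R(S)+O(R^2\eps^{5/2}).
\]
Using \eqref{eq:qdef} and the bound on the third derivative in Lemma \ref{lem:taylor}, we get
\[
\int\Phi_R(g)\,dx-1=\frac{\omega(R)}{v(R)}\,q(R)+O\big(R^2\eps^{5/2}+R^2(1+R)\eps^3\big).
\]
By Corollary \ref{cor:coer}, the right side is at least
\[
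\frac{R^2}{1+R}\big(c\|S\|^2-C\eps^{2.4}\big)\geq c\,\frac{R^2}{1+R}\,\|H\|^2 .
\]
This proves \eqref{eq:goal} in all cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $g=a^2g_1$ with $\Vol(g_1)=\Vol(g_0)$. Then $a\leq1$ and $\|g_1-g_0\|_{C^N}\leq C\delta$, so Theorem \ref{thm:stab} applies to $g_1$ once $\delta$ is small enough. If $a=1$, the right side of \eqref{eq:stab} is positive, because $g$ is not isometric to $g_0$. If $a<1$, then
\[
\max_xV_g(x,R)=a^n\max_xV_{g_1}(x,R/a)\geq a^nv(R/a)>v(R),
\]
since $r\mapsto v(r)/r^n$ is strictly increasing.
\end{proof}

\end{document}
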